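\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[One-Sided H\"older Stability]{One-Sided H\"older Stability for Fractional Calder\'on Problems and its Failure for the Classical Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical and the fractional Calder\'on problem are both exponentially unstable. We show that they nevertheless behave very differently once one of the two media is kept fixed. Firstly, we prove that the anisotropic fractional Calder\'on problem is H\"older stable at the Euclidean metric. The unknown coefficients range over an arbitrary bounded, uniformly elliptic set in $C^\alpha$, $\alpha>0$, with no sign, smallness or finite dimensionality condition. In a weak norm the estimate holds for bounded measurable coefficients. Secondly, for fractional Schr\"odinger operators on closed analytic manifolds we prove, apart from one exceptional pair of dimension and order, that the modulus of stability is governed by the smoother of the two potentials. It is of H\"older type at every analytic potential. Finally, we show that both statements fail for the classical problem, where the modulus is at best logarithmic even at the homogeneous medium. In particular, any transfer of stability from the fractional back to the classical problem loses a logarithm.
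\end{abstract}

\maketitle

\section{Introduction}

We study whether nonlocal measurements give better stability than local ones in inverse problems of Calder\'on type. Baers and R\"uland \cite{BR25} showed that stability estimates pass from the classical to the fractional anisotropic Calder\'on problem. They also showed that no modulus better than a logarithmic one can hold for all pairs of coefficients in a $C^1$ ball. The classical problem has the same limitation \cite{M01}, which suggests that nonlocality brings no gain in stability.

We show that there is an exponential gain. It appears in \emph{one-sided} estimates, in which a reference medium is fixed and the other medium ranges over the whole a priori class. Such estimates say how well a perturbation of the reference medium can hide from the measurements. They also give the accuracy of every admissible reconstruction from noisy data of the reference medium. We treat principal parts on bounded domains and potentials on closed manifolds, and then compare with the classical problem. Throughout, $n\geq2$ and all coefficients are real.

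\subsection{H\"older stability for the anisotropic spectral fractional Calder\'on problem}

\subsubsection{Set-up}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Let $A\Subset A_+\Subset\Omega$ and $O\Subset\Omega\setminus\overline{A_+}$ be non-empty open sets such that $\Omega\setminus\overline A$ is connected. Fix $\Lambda\geq1$. We use the following conditions on a symmetric matrix field $a$ and a density $\rho$.

\medskip
\textbf{Assumption (A1).} The coefficients are measurable, $\Lambda^{-1}\Id\leq a\leq\Lambda\Id$ and $\Lambda^{-1}\leq\rho\leq\Lambda$. Moreover, $a=\Id$ and $\rho=1$ in $\Omega\setminus A$.

\medskip
\textbf{Assumption (A2).} For some $\alpha\in(0,1)$ we have $\|a\|_{C^\alpha(\Omega)}+\|\rho\|_{C^\alpha(\Omega)}\leq\Lambda$.

\medskip
Let $L=-\rho^{-1}\nabla\cdot a\nabla$ be the self-adjoint operator in $L^2(\Omega,\rho\,dx)$ with Dirichlet boundary conditions. For $s\in(0,1]$ the source-to-solution map is
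\[
L^{a,\rho}_{s,O}:L^2(O)\to L^2(O),\qquad f\mapsto (L^{-s}f)|_O .
\]
For $(a,\rho)=(\Id,1)$ we write $L_0$ and $L^0_{s,O}$. The choice $\rho=1$ gives the spectral problem of \cite{BR25}. The choice $a=\sqrt{\det g}\,g^{-1}$, $\rho=\sqrt{\det g}$ gives the Laplace--Beltrami operator of a metric $g$.

If $\Psi$ is a $C^1$ diffeomorphism of $\Omega$ which is the identity outside $A_+$, then $(a,\rho)$ has the same data as
\[
\Psi_*a:=\Big(\frac{D\Psi\,a\,D\Psi^T}{\det D\Psi}\Big)\circ\Psi^{-1},\qquad
\Psi_*\rho:=\Big(\frac{\rho}{\det D\Psi}\Big)\circ\Psi^{-1}.
\]
Stability can therefore only hold up to this gauge.

\subsubsection{Main results: H\"older stability at the Euclidean metric}

\begin{thm}[H\"older stability]\label{thm:metric}
Let $s\in(0,1)$ and let $(a,\rho)$ satisfy (A1) and (A2). There are $C,\mu>0$ such that, if for some $\e\in(0,1)$
\begin{equation}\label{eq:data}
\|L^{a,\rho}_{s,O}-L^0_{s,O}\|_{L^2(O)\to L^2(O)}\leq\e,
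\end{equation}
then there is a $C^{1,\alpha}$ diffeomorphism $\Psi$ of $\Omega$, equal to the identity outside $A_+$, with
\[
\|\Psi_*a-\Id\|_{L^\infty(\Omega)}+\|\Psi_*\rho-1\|_{L^\infty(\Omega)}\leq C\e^{\mu}.
\]
The constants only depend on $s,n,\Omega,A,A_+,O,\Lambda$ and $\alpha$.
\end{thm}

\begin{cor}[Isotropic conductivities and Riemannian metrics]\label{cor:iso}
Assume the hypotheses of Theorem \ref{thm:metric}. If $a=\gamma\Id$ and $\rho=1$, then
\[
\|\gamma-1\|_{L^\infty(\Omega)}\leq C\e^\mu .
\]
If $L=-\D_g$, then $\|g-D\Psi^TD\Psi\|_{L^\infty(\Omega)}\leq C\e^\mu$.
\end{cor}

Unique continuation fails for anisotropic H\"older coefficients in dimensions $n\geq3$ \cite{Mi74}, and our proof does not use it in the unknown region. In fact, (A2) only serves to upgrade the following estimate, which needs no regularity.

\begin{thm}[Bounded measurable coefficients]\label{thm:rough}
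Let $s\in(0,1)$ and let $(a,\rho)$ satisfy (A1) and \eqref{eq:data}. Let $\Phi=(\Phi_1,\dots,\Phi_n)$, where $\nabla\cdot a\nabla\Phi_i=0$ in $\Omega$ and $\Phi_i=x_i$ on $\p\Omega$. Then
\[
\|D\Phi\,a\,D\Phi^T-\rho\Id\|_{H^{-1}(A_+)}\leq C\e^\mu,
\]
where $C,\mu>0$ only depend on $s,n,\Omega,A,A_+,O$ and $\Lambda$.
\end{thm}

\subsection{H\"older stability for potentials on closed analytic manifolds}

\subsubsection{Set-up}
Let $(M,g)$ be a known closed, connected, real-analytic Riemannian manifold of dimension $n$, and let $O\subset M$ be open and non-empty. Let $\Pi_K$ be the spectral projection of $\sqrt{-\D_g}$ onto $[0,K]$. For two potentials $V_1,V_2$ we set
\[
P_0:=(-\D_g)^s,\qquad P_j:=P_0+V_j,\qquad R_j:=P_j^{-1},\qquad j\in\{1,2\}.
\]
The data are the maps $L^{V_j}_{s,O}:L^2(O)\to L^2(O)$, $f\mapsto (R_jf)|_O$.

\medskip
\textbf{Assumption (A3).} The operators $P_1,P_2$ are invertible, $\|V_j\|_{L^\infty(M)}+\|R_j\|_{L^2\to L^2}\leq\Lambda$, and $V_1=V_2$ in $O$.

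\subsubsection{Main results: the smoother potential determines the modulus}

\begin{thm}[One-sided stability]\label{thm:pot}
Let $s\in(0,1)$ with $(n,s)\neq(3,\frac12)$, and assume (A3). There are $C,\mu>0$, only depending on $s,M,g,O$ and $\Lambda$, such that, if for some $\e\in(0,1)$
\[
\|L^{V_1}_{s,O}-L^{V_2}_{s,O}\|_{L^2(O)\to L^2(O)}\leq\e,
\]
then for all $K\geq1$
\begin{equation}\label{eq:pot}
\|V_1-V_2\|_{H^{-2s}(M)}\leq C\Big(e^{CK}\e^\mu+e^{-K}+\|(1-\Pi_K)V_1\|_{L^2(M)}\Big)^{\frac{s}{1+s}}.
\end{equation}
\end{thm}

The point of \eqref{eq:pot} is that the high frequencies of $V_2$ do not appear on the right hand side.

\begin{cor}[H\"older stability at analytic potentials]\label{cor:pot}
If in addition $V_1$ is real-analytic, then
\[
\|V_1-V_2\|_{H^{-2s}(M)}\leq C\e^\mu .
\]
If also $\|V_2\|_{C^\alpha(M)}\leq\Lambda$ for some $\alpha\in(0,1)$, then $\|V_1-V_2\|_{L^\infty(M)}\leq C\e^\mu$. Here $C$ and $\mu$ may also depend on $V_1$ and $\alpha$, but not on $V_2$.
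\end{cor}

\subsection{On the failure of these estimates for the classical Calder\'on problem}

Neither result has an analogue for $s=1$, even for small perturbations of high regularity.

\begin{thm}[Instability at the homogeneous medium]\label{thm:local}
Let $m\geq1$ be an integer and let $r_0>0$. There are $c,C>0$ such that the following holds for every integer $N\geq1$.
\begin{itemize}
\item[(i)] There is a positive function $\gamma_N$, equal to $1$ outside $A$, with $\|\gamma_N-1\|_{C^{m+2}}\leq r_0$ and
\[
\|\gamma_N-1\|_{L^\infty}\geq cN^{-m-2},\qquad
\|L^{\gamma_N\Id,1}_{1,O}-L^0_{1,O}\|_{\widetilde H^{-1}(O)\to H^1(O)}\leq Ce^{-cN}.
\]
\item[(ii)] Let $M$ be the round sphere of dimension $n\geq3$, let $\overline O\neq M$ and let $V_1=\frac{n(n-2)}4$. There is a positive potential $V_2$, equal to $V_1$ in $O$, with $\|V_1-V_2\|_{C^m}\leq r_0$ and
\[
\|V_1-V_2\|_{L^\infty}\geq cN^{-m},\qquad
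\|L^{V_1}_{1,O}-L^{V_2}_{1,O}\|_{\widetilde H^{-1}(O)\to H^1(O)}\leq Ce^{-cN}.
\]
\end{itemize}
\end{thm}

Here $\widetilde H^{-1}(O)$ is the closure of $C_c^\infty(O)$ in $H^{-1}$. Comparing (i) with Corollary \ref{cor:iso} shows that the fractional data contain exponentially more information than the classical data.

\begin{cor}[No converse H\"older transfer]\label{cor:converse}
Let $s\in(0,1)$. Suppose that a non-decreasing function $\omega$ satisfies
\[
\|L^{\gamma\Id,1}_{s,O}-L^0_{s,O}\|_{L^2(O)\to L^2(O)}\leq\omega\big(\|L^{\gamma\Id,1}_{1,O}-L^0_{1,O}\|_{\widetilde H^{-1}(O)\to H^1(O)}\big)
\]
for all positive $\gamma$ with $\gamma=1$ outside $A$ and $\|\gamma-1\|_{C^{m+2}}\leq r_0$. Then there are $c,C>0$ with $\omega(t)\geq c|\log t|^{-C}$ for small $t>0$.
\end{cor}

\begin{rmk}
By the instability result in \cite[Section 5]{BR25}, a H\"older estimate cannot hold uniformly for all pairs of coefficients. Two questions are left open. For the principal part we only treat the Euclidean reference medium, and we do not know whether Theorem \ref{thm:metric} extends to every analytic one. We also do not know whether Theorem \ref{thm:pot} holds for $(n,s)=(3,\frac12)$, where the symbol \eqref{eq:symbol} vanishes.
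\end{rmk}

\subsection{Main ideas and outline of the argument}

A perturbation which oscillates at frequency $N$ changes the linearized data by an amount which can be exponentially small in $N$. Its second order effect, however, is only algebraically small and has low frequency. In the classical problem this effect can be cancelled by adjusting the coefficient. In the fractional problems it cannot, because one part of it has a sign. We isolate this part by exact identities, so that no linearization is needed.

For the principal part, fix a unit vector $e$ and let $p_k(x)=(e\cdot x)^k/k!$, so that $\D p_k=p_{k-2}$. Let $u_k$ solve the corresponding equations $\nabla\cdot a\nabla u_k=\rho u_{k-2}$. The classical data show that $u_1$ is close to $p_1$ outside $A$. The fractional data show the same for $u_2,u_3$ and $u_4$, with H\"older accuracy. We then prove that the non-negative function
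\[
a\nabla\big(u_2-\tfrac12u_1^2\big)\cdot\nabla\big(u_2-\tfrac12u_1^2\big)
\]
is the divergence of a vector field which vanishes wherever $u_k=p_k$ for $k\leq4$. Hence its integral over $A$ is small, and this controls $a\nabla u_1\cdot\nabla u_1-\rho$.

For potentials, let $q=V_2-V_1$. The fractional data control the kernel of $q-qR_2q$ when it is tested against analytic functions on $M\times M$, whether or not these solve an equation. We choose a test function which vanishes quadratically on the diagonal. This removes the linear term $q$ and leaves an elliptic quadratic form, to which G\aa rding's inequality applies.

\subsection{Relation to the literature}

The fractional Calder\'on problem was introduced in \cite{GSU20}. Logarithmic stability for potentials was proved in \cite{RS20}, and exponential instability in \cite{RS18,BCR24}. These results parallel those of Alessandrini \cite{A88} and Mandache \cite{M01} for the classical problem. Uniqueness on closed manifolds is due to \cite{FGKU21} for metrics and to \cite{FKU26} for metrics together with potentials. For the principal part, Baers and R\"uland obtained double and triple logarithmic estimates in the isotropic case \cite{BR25,BR26}. Uniqueness in the smooth classical anisotropic problem has recently been announced \cite{OAI26}, so for smooth metrics in dimensions $n\geq3$ the remaining difference between the two problems is a quantitative one.

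Estimates of Lipschitz or H\"older type are known for finite dimensional classes \cite{AV05,RSi19} and for inclusions of one sign \cite{ARS00}. See also \cite{LTS26} on the stability of low Fourier modes. To our knowledge, the estimates above are the first for the fractional Calder\'on problem which are of H\"older type on a full infinite dimensional ball of competitors.

We use several known ideas. Lemma \ref{lem:moments} is a quantitative form of the moment argument of \cite{GU21,FGKU21}, and the function $W$ in it is the extension used in \cite{R23,BR25}. Proposition \ref{prop:poly} combines Tychonoff's series, as used in control theory \cite{MRR14}, with the Blagoveshchenskii identity of the boundary control method \cite{KKL01}. The closest antecedent of Lemma \ref{lem:identity} is the sign of the Burnett coefficients in periodic homogenization, due to Conca, Orive and Vanninathan \cite{COV06}. Concerning Theorem \ref{thm:local}, Mandache \cite{M01} showed instability at the zero potential by means of \emph{complex} potentials, while his entropy argument produces pairs of real ones. Radial inclusions with many vanishing multipoles were studied in \cite{AKLL13}. Our construction uses the transformation kernel of one-dimensional scattering theory \cite{DT79}.

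\subsection{Outline of the article}

Section \ref{sec:prel} contains a continuation lemma which is used in both settings. The results for the principal part are proved in Section \ref{sec:metric}, and those for potentials in Section \ref{sec:pot}. Section \ref{sec:local} treats the classical problem.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and known results}

The positive constants $c,C,\mu$ only depend on the a priori data and on auxiliary choices, and may change from line to line. We write $X\lesssim Y$ for $X\leq CY$. We denote by $(\cdot,\cdot)$ the $L^2$ product and by $\one_G$ multiplication by the characteristic function of $G$. We use two standard facts.

\begin{itemize}
\item[(F1)] \emph{Propagation of smallness} \cite{ARRV09}. Let $u$ solve a second order elliptic equation in divergence form with smooth coefficients in a connected open set $U$, with $\|u\|_{L^2(U)}\leq1$. Suppose that $u$ has size at most $\eta\leq1$ in $L^2$ of a fixed ball, or that its Cauchy data have size at most $\eta$ in $H^1\times L^2$ of a fixed piece of smooth hypersurface in $U$. Then $|u|\leq C\eta^\mu$ on each compact subset of $U$.
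\item[(F2)] \emph{Two constants theorem.} Let $F$ be a holomorphic function with values in a Banach space on a connected open set $U\subset\mathbb C$, with $\|F\|\leq1$. If $\|F\|\leq\eta\leq1$ on a fixed interval in $U$, then $\|F\|\leq\eta^\mu$ on each compact subset of $U$.
\end{itemize}
In both cases $C$ and $\mu$ depend on the compact subset.

\subsection{Quantitative unique continuation}

\begin{lem}\label{lem:moments}
Let $(U,g)$ be a smooth connected Riemannian manifold without boundary, let $B\Subset U$ be a coordinate ball, $G\Subset U$, $\sigma\in(-1,1)$ and $c_0>0$. Suppose that $(\p_t-\D_g)h=0$ in $U\times(0,\infty)$ and that
\[
\sup_{t>0}\|h(t)\|_{L^2(U)}+\int_1^\infty t^{\sigma-1}\|h(t)\|_{L^2(U)}\,dt+\sup_{0<t\leq1}e^{c_0/t}\|h(t)\|_{L^2(B)}\leq1 .
\]
Set $W(z):=\int_0^\infty t^{\sigma-1}e^{-z/t}h(t)\,dt$. If $\|W(0)\|_{H^{-2}(B)}\leq\eta\leq1$, then
\[
\sup_{z\in[1,2]}\|W(z)\|_{L^2(G)}\lesssim\eta^\mu .
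\]
\end{lem}

\begin{proof}
The norm $\|W(z)\|_{L^2(U)}$ is bounded locally uniformly in $z>0$. An integration by parts in $t$ gives
\begin{equation}\label{eq:ext}
\D_gW+z\p_z^2W+(1-\sigma)\p_zW=0\quad\text{in }U\times(0,\infty).
\end{equation}
After multiplication by $z^{-\sigma}$ this is an elliptic equation in divergence form.

As a function with values in $L^2(B)$, $W$ is holomorphic and bounded for $|z|<c_0/2$. Thus $W=\sum_kw_kz^k$ with $\|w_k\|_{L^2(B)}\leq C^{k+1}$. By \eqref{eq:ext}, $\D_gw_k=-(k+1)(k+1-\sigma)w_{k+1}$. Let $b_k:=\prod_{j=1}^kj(j-\sigma)$. Since $\sigma<1$, we have $C^{-k}\leq b_k/(2k)!\leq C^k$. Hence
\[
Y(x,y):=\sum_{k\geq0}\frac{b_k}{(2k)!}\,w_k(x)\,y^{2k}
\]
is holomorphic and bounded, with values in $L^2(B)$, in a fixed disc $|y|<y_0$. For real $y$ it solves $(\D_g+\p_y^2)Y=0$, with Cauchy data $(w_0,0)$ at $y=0$.

Fix balls $B''\Subset B'\Subset B$. By interior regularity for $Y$, the function $w_0$ is bounded in $H^2_{\rm loc}(B)$. Interpolation then gives $\|w_0\|_{H^1(B')}\lesssim\eta^\mu$. By (F1), $\|Y(\cdot,y)\|_{L^2(B'')}\lesssim\eta^\mu$ for $y\in[y_0/4,y_0/2]$. By (F2) such a bound holds for all complex $|y|\leq y_0/2$. Cauchy's estimates yield $\|w_k\|_{L^2(B'')}\leq C^{k+1}\eta^\mu$. Therefore $\|W(z)\|_{L^2(B'')}\lesssim\eta^\mu$ on a fixed interval $0<z<z_0$. We conclude by applying (F1) to \eqref{eq:ext} in $U\times(z_0/2,3)$.
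\end{proof}

The lemma is false for $\sigma=1$, where $b_k=0$ for $k\geq1$. This is the step in which nonlocality enters.

\section{Proof of the main results for the spectral fractional Laplacian}\label{sec:metric}

In this section we assume (A1) and \eqref{eq:data}.

\subsection{The heat semigroup for short times}

Let $D(t):=e^{-tL}-e^{-tL_0}$.

\begin{prop}\label{prop:heat}
Let $G\Subset\Omega\setminus\overline A$ and $R\geq1$. There is $\delta_0>0$ such that, if $K:=\delta_0|\log\e|\geq1$, then
\[
\|\one_GD(t)\one_G\|_{L^2\to L^2}\lesssim e^{-RK}\quad\text{for }0<t\leq 2/K .
\]
\end{prop}

\begin{proof}
We may assume that $O\subset G$.

\emph{Step 1: A priori bounds.} By Poincar\'e's inequality the spectra of $L$ and $L_0$ lie in $[c,\infty)$, so $\|D(t)\|\lesssim e^{-ct}$. Let $f\in L^2(G)$. For $|r|<\dist(G,A)$ the wave $\cos(r\sqrt{L_0})f$ vanishes near $\overline A$ by finite speed of propagation. Hence it coincides with $\cos(r\sqrt L)f$. The formula $e^{-tL}=(4\pi t)^{-1/2}\int_\R e^{-r^2/4t}\cos(r\sqrt L)\,dr$ gives
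\begin{equation}\label{eq:gauss}
\|D(t)\one_G\|\lesssim e^{-c_0/t}
\end{equation}
for some $c_0>0$.

\emph{Step 2: Continuation of the data.} For $\lambda>0$ let $\omega_\lambda(z):=\int_0^\infty t^{s-1}e^{-z/t-\lambda t}\,dt$. We rotate the path of integration by the angle $\frac12\arg z$. This shows that $\omega_\lambda$ extends holomorphically to the sector $S=\{|\arg z|<5\pi/6\}$, with $|\omega_\lambda|\lesssim\lambda^{-s}$. By the spectral theorem,
\[
\mathcal W(z):=\int_0^\infty t^{s-1}e^{-z/t}D(t)\,dt
\]
extends to a bounded holomorphic operator valued function on $S$. Moreover, $\mathcal W(0)=\Gamma(s)(L^{-s}-L_0^{-s})$.

For $f\in L^2(O)$ we apply Lemma \ref{lem:moments} with $U=\Omega\setminus\overline A$, $B\subset O$, $\sigma=s$ and $h$ a multiple of $D(t)f$. By \eqref{eq:data} and Step 1 this gives $\|\one_G\mathcal W(z)\one_O\|\lesssim\e^\mu$ for $z\in[1,2]$. Since $\rho=1$ on $G$, the operator $\one_G\mathcal W(z)\one_G$ is symmetric, so $\one_O\mathcal W(z)\one_G$ obeys the same bound. For $f\in L^2(G)$ the function $\mathcal W(z)f$ solves \eqref{eq:ext}. Hence (F1) yields $\|\one_G\mathcal W(z)\one_G\|\lesssim\e^\mu$ for $z\in[1,2]$. By (F2), a bound of this form holds on each compact subset of $S$.

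\emph{Step 3: Inversion.} The function $\omega_\lambda$ is the Laplace transform of $\tau\mapsto\tau^{-s-1}e^{-\lambda/\tau}$. We deform the line in the inversion formula into the contour $\Sigma=\{1+re^{\pm3\pi i/4}:r\geq0\}\subset S$ and obtain
\[
t^{s+1}D(t)=\frac1{2\pi i}\int_\Sigma e^{z/t}\,\mathcal W(z)\,dz .
\]
Splitting $\Sigma$ at $\operatorname{Re}z=-4R$ gives, with $\mu$ depending on $R$,
\[
\|\one_GD(t)\one_G\|\lesssim t^{-2}\big(\e^\mu e^{1/t}+e^{-4R/t}\big),\qquad 0<t\leq2 .
\]
For $c_0/(RK)\leq t\leq2/K$ the right hand side is $\lesssim K^2(\e^\mu e^{RK/c_0}+e^{-2RK})$. This is $\lesssim e^{-RK}$ if $\delta_0$ is small enough. For $t\leq c_0/(RK)$ the claim follows from \eqref{eq:gauss}.
\end{proof}

\subsection{Polynomial solutions}

Fix a unit vector $e\in\R^n$. Set $p_k(x):=(e\cdot x)^k/k!$ for $k\geq0$ and $p_{-1}=p_{-2}=0$, so that $\D p_k=p_{k-2}$. Let $u_{-1}=u_{-2}=0$, and for $0\leq k\leq4$ define $u_k$ by
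\begin{equation}\label{eq:uk}
\nabla\cdot a\nabla u_k=\rho\,u_{k-2}\ \text{ in }\Omega,\qquad u_k-p_k\in H^1_0(\Omega).
\end{equation}
Then $u_0=1$ and $u_1=e\cdot\Phi$. By the energy estimate and the De Giorgi--Moser bound, the $u_k$ are uniformly bounded in $H^1(\Omega)\cap L^\infty_{\rm loc}(\Omega)$.

\begin{prop}\label{prop:poly}
For every open set $G\Subset\Omega\setminus\overline A$ and $0\leq k\leq4$ we have $\|u_k-p_k\|_{C^1(\overline G)}\lesssim\e^\mu$, uniformly in $e$.
\end{prop}

\begin{proof}
Outside $\overline A$ we have $\D(u_k-p_k)=u_{k-2}-p_{k-2}$. By interior regularity it suffices to prove the bound in $L^2(G)$ for all $G$. We may assume that $\e$ is small. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline A$, and enlarge $G$ so that it contains $\supp\nabla\chi$. Let $K\geq1$, to be fixed below, and $T:=1/K$.

\emph{Step 1: Free solutions which reach $p_k$ in time $T$.} Put $\ell_i:=c\min(K^{-2},K^{-1/2}i^{-3/2})$ for $i\geq1$. If $c$ is a small absolute constant, then $\sum_i\ell_i<T/2$. Let $\varphi'$ be the infinite convolution of normalized characteristic functions of the intervals $[0,\ell_i]$. By \cite[Theorem 1.3.5]{H83} we obtain $\varphi\in C^\infty(\R)$ with $\varphi=0$ for $t\leq0$, $\varphi=1$ for $t\geq T/2$ and
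\[
|\varphi^{(j)}|\leq C^j\big(K^{2j}+K^{j/2}j^{3j/2}\big),\qquad j\geq1 .
\]
Write $k=2m+i$ with $i\in\{0,1\}$, and define
\[
\varphi_m(t):=\varphi(t)\frac{(t-T)^m}{m!},\qquad U_k(x,t):=\sum_{j\geq0}\varphi_m^{(j)}(t)\,p_{2j+i}(x).
\]
Both $\sum_j(CK^2)^j/(2j)!$ and $\sum_j(CK^{1/2})^jj^{3j/2}/(2j)!$ are bounded by $e^{C'K}$. Hence the series converges with all its derivatives, and
\[
\|U_k\|_{C^2(\Omega\times[0,T])}\lesssim e^{C_1K}
\]
with $C_1$ only depending on $\Omega$. Furthermore, $(\p_t-\D)U_k=0$, $U_k=0$ for $t\leq0$, $U_k(\cdot,T)=p_k$ and $\p_tU_k(\cdot,T)=p_{k-2}$. The sources
\[
F_k:=(\p_t-\D)(\chi U_k)=-2\nabla\chi\cdot\nabla U_k-U_k\D\chi
\]
are supported in $G$. We set $F_{-1}=F_{-2}=0$.

\emph{Step 2: The same sources in the unknown medium.} For $F\in L^1(0,T;L^2(G))$ let
\[
\mathcal SF:=\int_0^Te^{-(T-t)L}F(t)\,dt,
\]
and define $\mathcal S_0F$ in the same way with $L_0$. We fix $K=\delta_0|\log\e|$ by Proposition \ref{prop:heat} with $R=2C_1+2$. Since
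\[
\|\mathcal SF\|^2_{L^2(\rho\,dx)}=\int_0^T\!\!\int_0^T\big(e^{-(2T-t-t')L}F(t),F(t')\big)\,dt\,dt',
\]
that proposition gives
\begin{align}
\|\mathcal SF-\mathcal S_0F\|_{L^2(G)}&\lesssim e^{-RK}\|F\|_{L^1L^2},\label{eq:S1}\\
\big|\,\|\mathcal SF\|^2_{L^2(\rho\,dx)}-\|\mathcal S_0F\|^2_{L^2}\big|&\lesssim e^{-RK}\|F\|^2_{L^1L^2}.\label{eq:S2}
\end{align}
By Step 1, $\mathcal S_0F_k=\chi p_k$ and $\mathcal S_0(\p_tF_k-F_{k-2})=0$. Let $v_k:=\mathcal SF_k$. We apply \eqref{eq:S1} to $F_k$ and \eqref{eq:S2} to $\p_tF_k-F_{k-2}$. This yields
\begin{equation}\label{eq:vk}
\|v_k-\chi p_k\|_{L^2(G)}+\|\mathcal S\p_tF_k-v_{k-2}\|_{L^2(\Omega)}\lesssim e^{-K}=\e^{\delta_0}.
\end{equation}
Note that the second bound holds in all of $\Omega$, including the unknown region.

\emph{Step 3: Conclusion.} An integration by parts in $t$ shows that $v_k$ is in the domain of $L$, with
\[
Lv_k=F_k(T)-\mathcal S\p_tF_k,\qquad F_k(T)=\chi p_{k-2}-\D(\chi p_k).
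\]
Let $\tilde u_k:=v_k+(1-\chi)p_k\in p_k+H^1_0(\Omega)$. As $(a,\rho)=(\Id,1)$ on the support of $1-\chi$, we find
\[
\nabla\cdot a\nabla\tilde u_k=\rho\,\tilde u_{k-2}+\rho\,(\mathcal S\p_tF_k-v_{k-2}).
\]
We compare this with \eqref{eq:uk}. By \eqref{eq:vk} and induction on $k$, $\|\tilde u_k-u_k\|_{H^1(\Omega)}\lesssim\e^{\delta_0}$. Finally, $\tilde u_k-p_k=v_k-\chi p_k$ is $O(\e^{\delta_0})$ in $L^2(G)$ by \eqref{eq:vk}.
\end{proof}

\subsection{A divergence identity}

Define $c_1,\dots,c_4$ by the expansion $\log\big(\sum_{k=0}^4\zeta^ku_k\big)=\sum_{k=1}^4\zeta^kc_k+O(\zeta^5)$. Explicitly, $c_1=u_1$ and
\begin{align*}
c_2&=u_2-\tfrac12u_1^2,\qquad c_3=u_3-u_1u_2+\tfrac13u_1^3,\\
c_4&=u_4-u_1u_3-\tfrac12u_2^2+u_1^2u_2-\tfrac14u_1^4 .
\end{align*}
These functions lie in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$. Since $\sum_k\zeta^kp_k=\exp(\zeta\,e\cdot x)$, the polynomials defining $c_2,c_3,c_4$ vanish when the $u_k$ are replaced by the $p_k$.

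\begin{lem}\label{lem:identity}
In the sense of distributions in $\Omega$,
\begin{align}
a\nabla u_1\cdot\nabla u_1-\rho&=-\nabla\cdot a\nabla c_2,\label{eq:id2}\\
a\nabla c_2\cdot\nabla c_2&=-\nabla\cdot\big(a\nabla c_4+2c_3\,a\nabla u_1\big).\label{eq:id4}
\end{align}
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$ and $Z:=\sum_{k=0}^4\zeta^ku_k$. For small real $\zeta$ we have $Z\geq\frac12$ near $\supp\psi$. By \eqref{eq:uk},
\[
\nabla\cdot a\nabla Z=\rho\,\zeta^2(Z-\zeta^3u_3-\zeta^4u_4).
\]
Testing with $\psi/Z\in H^1_0(\Omega)$ and writing $F=\log Z$ gives
\[
-\int a\nabla F\cdot\nabla\psi\,dx+\int\psi\,a\nabla F\cdot\nabla F\,dx=\zeta^2\int\rho\,\psi\,dx+O(\zeta^5).
\]
Near $\supp\psi$, the function $F$ is a convergent power series in $\zeta$ with values in the algebra $H^1\cap L^\infty$. The coefficient of $\zeta^2$ gives \eqref{eq:id2}. The coefficient of $\zeta^4$ gives
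\[
\nabla\cdot a\nabla c_4+2\,a\nabla u_1\cdot\nabla c_3+a\nabla c_2\cdot\nabla c_2=0 .
\]
This is \eqref{eq:id4}, because $\nabla\cdot a\nabla u_1=0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Choose $\psi\in C_c^\infty(\Omega)$ with $\psi\geq0$ and $\psi=1$ on $A_+$. By Proposition \ref{prop:poly}, the functions $c_3$ and $\nabla c_4$ are $O(\e^\mu)$ on $\supp\nabla\psi$, and $\nabla u_1$ is bounded there. Testing \eqref{eq:id4} with $\psi$ yields
\[
\Lambda^{-1}\|\nabla c_2\|^2_{L^2(A_+)}\leq\int_\Omega\psi\,a\nabla c_2\cdot\nabla c_2\,dx=\int_\Omega(\nabla c_4+2c_3\nabla u_1)\cdot\nabla\psi\,dx\lesssim\e^\mu .
\]
By \eqref{eq:id2} and since $u_1=e\cdot\Phi$, we infer
\[
\big\|e\cdot(D\Phi\,a\,D\Phi^T-\rho\Id)\,e\big\|_{H^{-1}(A_+)}\lesssim\e^\mu
\]
for every unit vector $e$. Polarization concludes the proof.
\end{proof}

We next use the following elementary interpolation. Suppose that $f$ is bounded in $C^\alpha$ and has size $\eta\leq1$ in $H^{-2}$ or in the dual of $C^1_c$. Comparing $f$ with its mollification at scale $r$ gives $|f|\lesssim r^\alpha+r^{-n-2}\eta$ on compact subsets. Hence $|f|\lesssim\eta^\mu$ there.

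\begin{proof}[Proof of Theorem \ref{thm:metric}]
We may assume that $\e$ is small, since otherwise the identity map can be used. We extend $(a,\rho)$ by $(\Id,1)$ to $\R^n$.

\emph{Step 1: The diffeomorphism.} By Schauder's estimates, $\Phi$ is bounded in $C^{1,\alpha}_{\rm loc}(\Omega)$. Theorem \ref{thm:rough} and interpolation show that $|D\Phi\,a\,D\Phi^T-\rho\Id|\lesssim\e^\mu$ on compact subsets of $A_+$. Choose $\chi\in C_c^\infty(A_+)$ with $\chi=1$ near $\overline A$, and set
\[
\Psi(x):=x+\chi(x)(\Phi(x)-x).
\]
By Proposition \ref{prop:poly}, $\Phi-x$ is harmonic and $O(\e^\mu)$ in $C^1$ on $\supp\chi\cap\supp(1-\chi)$. Hence
\begin{equation}\label{eq:gram}
\|D\Psi\,a\,D\Psi^T-\rho\Id\|_{L^\infty(\R^n)}+\max_i\|\nabla\cdot a\nabla\Psi_i\|_{L^\infty(\R^n)}\lesssim\e^\mu .
\end{equation}
In particular, $D\Psi$ and its inverse are uniformly bounded. So $\Psi$ is a proper local diffeomorphism of $\R^n$, and therefore a diffeomorphism. As it is the identity outside $A_+$, it preserves $\Omega$ and $\det D\Psi>0$.

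\emph{Step 2: The density.} Let $B$ be a ball containing $\overline\Omega$, let $\phi\in C_c^1(B)$, and let $\D\psi=\phi$ with $\|\psi\|_{C^2(\overline B)}\lesssim\|\phi\|_{C^1}$. The chain rule and \eqref{eq:gram} give
\[
\nabla\cdot a\nabla(\psi\circ\Psi)=\rho\,(\phi\circ\Psi)+O(\e^\mu\|\phi\|_{C^1})\quad\text{in }B .
\]
Near $\p B$ we have $a\nabla(\psi\circ\Psi)=\nabla\psi$. So the integral of the left hand side over $B$ equals $\int_B\phi\,dx$. After a change of variables we obtain
\[
\Big|\int_B(\Psi_*\rho-1)\,\phi\,dx\Big|\lesssim\e^\mu\|\phi\|_{C^1}.
\]
Since $\Psi_*\rho$ is bounded in $C^\alpha$, interpolation gives $\|\Psi_*\rho-1\|_{L^\infty}\lesssim\e^\mu$. Finally, \eqref{eq:gram} shows that $\Psi_*a=(\Psi_*\rho)\Id+O(\e^\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Again we may assume that $\e$ is small. If $\rho=1$, then the bound for $\Psi_*\rho$ gives $\det D\Psi=1+O(\e^\mu)$. If moreover $a=\gamma\Id$, then taking determinants in \eqref{eq:gram} gives $\gamma^n(\det D\Psi)^2=1+O(\e^\mu)$. This proves the first claim. If $L=-\D_g$, then \eqref{eq:gram} reads $D\Psi\,g^{-1}D\Psi^T=\Id+O(\e^\mu)$, which proves the second.
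\end{proof}

\section{Proof of the main results for the closed manifold setting}\label{sec:pot}

In this section we assume the hypotheses of Theorem \ref{thm:pot}. We write $q:=V_2-V_1$ and $\mathcal D:=R_1-R_2$. Let $(\lambda_k,\phi_k)$ be the eigenvalues and real orthonormal eigenfunctions of $-\D_g$.

We use two theorems of Seeley. Firstly, $P_0$ is a classical pseudodifferential operator with principal symbol $|\xi|_g^{2s}$ \cite{Se67}. Secondly, $f$ is real-analytic if and only if
\[
\|f\|_{(r)}:=\|e^{r\sqrt{-\D_g}}f\|_{L^2(M)}<\infty
\]
for some $r>0$ \cite{Se69}.

\subsection{Low frequency information}

\begin{lem}\label{lem:low}
Let $\|v\|_{L^2(M)}\leq1$ and $\|v\|_{L^2(O)}+\|P_0v\|_{L^2(O)}\leq\eta$. Then $\|\Pi_Kv\|_{L^2(M)}\lesssim e^{3K}\eta^\mu$ for all $K\geq1$.
\end{lem}

\begin{proof}
We may assume that $\eta\leq1$. Let $v':=\one_{M\setminus O}v$ and $h(t):=e^{t\D_g}v'$, and fix a coordinate ball $B\Subset O$. Since $P_0$ maps $L^2$ to $H^{-2}$, we have $\|P_0v'\|_{H^{-2}(B)}\lesssim\eta$. As in \eqref{eq:gauss}, finite speed of propagation gives $\|h(t)\|_{L^2(B)}\lesssim e^{-c/t}$. Because $v'=0$ in $B$, the semigroup formula for $P_0$ reads
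\[
\int_0^\infty t^{-s-1}h(t)\,dt=\Gamma(-s)\,P_0v'\quad\text{in }B .
\]
Lemma \ref{lem:moments} with $U=G=M$ and $\sigma=-s$ yields $\|W(1)\|_{L^2(M)}\lesssim\eta^\mu$. Here
\[
(W(1),\phi_k)=(v',\phi_k)\int_0^\infty t^{-s-1}e^{-1/t-\lambda_kt}\,dt .
\]
For $\lambda_k\leq K^2$ the interval $[1/K,2/K]$ contributes at least $ce^{-3K}$ to the integral. This bounds $\Pi_Kv'$, and $\|v-v'\|_{L^2}\leq\eta$.
\end{proof}

\begin{prop}\label{prop:low}
For all $K\geq1$ we have $\|\Pi_K\mathcal D\Pi_K\|_{L^2\to L^2}\lesssim e^{CK}\e^\mu$.
\end{prop}

\begin{proof}
Let $F\in L^2(M)$ and $v:=\mathcal DF$. Then $\|v\|_{L^2}\leq2\Lambda\|F\|_{L^2}$, and $P_1v=qR_2F$ vanishes in $O$. Hence $\|P_0v\|_{L^2(O)}\leq\Lambda\|v\|_{L^2(O)}$. For $F$ supported in $O$, Lemma \ref{lem:low} gives $\|\Pi_K\mathcal D\one_O\|\lesssim e^{3K}\e^\mu$. By symmetry the same bound holds for $\one_O\mathcal D\Pi_K$. A second application of Lemma \ref{lem:low}, now with $F$ in the range of $\Pi_K$, proves the claim.
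\end{proof}

\begin{cor}\label{cor:test}
Let $f_1,f_2$ be fixed real-analytic functions. Then for all $K\geq1$
\[
|(\mathcal DP_1f_1,P_1f_2)|+|(\mathcal DP_1f_1,f_2)|\lesssim\delta:=e^{CK}\e^\mu+e^{-K}+\|(1-\Pi_K)V_1\|_{L^2(M)}.
\]
\end{cor}

\begin{proof}
Let $f$ be real-analytic. Consider the Banach space of all $u$ with $\|u\|_{(1)}<\infty$. By Seeley's theorem it is the union of the closed sets $\{u:\|fu\|_{(1/j)}\leq j\}$, $j\in\N$. By Baire's theorem there is $r>0$ such that $\|fu\|_{(r)}\lesssim\|u\|_{(1)}$. Thus $\|f\,\Pi_KV_1\|_{(r)}\lesssim e^K$. After decreasing $r$, we also have $\|f\|_{(r)}+\|P_0f\|_{(r)}<\infty$. With $K':=2K/r$ it follows that
\[
\|(1-\Pi_{K'})f\|_{L^2}+\|(1-\Pi_{K'})P_1f\|_{L^2}\lesssim e^{-K}+\|(1-\Pi_K)V_1\|_{L^2}.
\]
The claim now follows from Proposition \ref{prop:low}, applied with $K'$, and from $\|\mathcal D\|\leq2\Lambda$.
\end{proof}

\subsection{A commutator identity}

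Set
\[
v:=R_2q=\mathcal DP_11 .
\]
This function is uniformly bounded in $H^{2s}(M)$.

\begin{lem}\label{lem:comm}
For real $f\in C^\infty(M)$ and $C_f:=[P_0,f]$ we have
\[
(\mathcal DP_11,P_1f^2)-(\mathcal DP_1f,P_1f)=(R_2C_fv,C_fv)+\tfrac12\big([C_f,f]v,v\big).
\]
\end{lem}

\begin{proof}
Since $\mathcal DP_1=R_2q$ and $P_1=P_2-q$, we have
\[
(\mathcal DP_1f_1,P_1f_2)=(qf_1,f_2)-(R_2(qf_1),qf_2)
\]
for smooth real $f_1,f_2$. In the combination under consideration the terms linear in $q$ cancel, so the left hand side equals $(R_2(qf),qf)-(v,qf^2)$.

Now $qf=fP_2v=P_2(fv)-C_fv$, which gives $R_2(qf)=fv-R_2C_fv$. Therefore
\[
(R_2(qf),qf)-(v,qf^2)=-(C_fv,R_2(qf))=(R_2C_fv,C_fv)-(C_fv,fv).
\]
As $C_f$ is antisymmetric, $-(C_fv,fv)=\frac12([C_f,f]v,v)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
\emph{Step 1: An elliptic operator.} For real $f_1,\dots,f_d\in C^\infty(M)$ consider
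\[
E:=\sum_{i=1}^d\Big(C_{f_i}^*(P_0+1)^{-1}C_{f_i}+\tfrac12[C_{f_i},f_i]\Big).
\]
This is a classical pseudodifferential operator of order $2s-2$. With $p=|\xi|_g^{2s}$, its principal symbol is
\[
\sum_{i=1}^d\Big(\frac{(\p_\xi p\cdot df_i)^2}{p}-\frac12\,\p_\xi^2p\,(df_i,df_i)\Big).
\]
By Nash's theorem \cite{N56} we can choose the $f_i$ with $\sum_idf_i\otimes df_i=g$. In orthonormal coordinates the symbol is then
\begin{equation}\label{eq:symbol}
\frac{|\nabla_\xi p|^2}{p}-\frac12\D_\xi p=s\,(2s+2-n)\,|\xi|^{2s-2}.
\end{equation}
The factor $2s+2-n$ is non-zero, since $(n,s)\neq(3,\frac12)$. We replace the $f_i$ by finite sums of eigenfunctions which are sufficiently close to them in $C^1$. Then the $f_i$ are real-analytic, and the principal symbol of $E$ still has a strict sign. G\aa rding's inequality gives
\begin{equation}\label{eq:garding}
\|v\|^2_{H^{s-1}}\lesssim|(Ev,v)|+\|v\|^2_{H^{-1}}.
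\end{equation}

\emph{Step 2: The estimate for $v$.} The operator $R_2$ is uniformly bounded from $L^2$ to $H^{2s}$, and by duality from $H^{-2s}$ to $L^2$. Hence
\[
R_2-(P_0+1)^{-1}=(P_0+1)^{-1}(1-V_2)R_2
\]
is uniformly bounded from $H^{-2s}$ to $H^{2s}$. Since $C_{f_i}$ has order $2s-1$, we have $\|C_{f_i}v\|_{H^{-2s}}\lesssim\|v\|_{H^{-1}}$. Lemma \ref{lem:comm} and Corollary \ref{cor:test} therefore give $|(Ev,v)|\lesssim\delta+\|v\|^2_{H^{-1}}$. By \eqref{eq:garding},
\[
\|v\|^2_{H^{s-1}}\lesssim\delta+\|v\|^2_{H^{-1}}\lesssim\delta+\lambda_{k_0}^{-s}\|v\|^2_{H^{s-1}}+\sum_{k<k_0}|(v,\phi_k)|^2 .
\]
We fix $k_0$ so large that the second term on the right can be absorbed. The finitely many numbers $(v,\phi_k)=(\mathcal DP_11,\phi_k)$ are bounded, and they are $O(\delta)$ by Corollary \ref{cor:test}. Thus $\|v\|^2_{H^{s-1}}\lesssim\delta$.

\emph{Step 3: Conclusion.} Interpolating with the bound in $H^{2s}$ gives $\|v\|_{L^2}\lesssim\delta^{s/(1+s)}$. Since $q=P_2v$, we obtain $\|q\|_{H^{-2s}}\lesssim\delta^{s/(1+s)}$, which is \eqref{eq:pot}.
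\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pot}]
If $V_1$ is real-analytic, then $\|(1-\Pi_K)V_1\|_{L^2}\lesssim e^{-rK}$ for some $r>0$. For small $\e$, take $K$ in \eqref{eq:pot} to be a small multiple of $|\log\e|$. This gives the first estimate. The second follows by interpolation with the $C^\alpha$ bound, as in Section \ref{sec:metric}.
\end{proof}

\section{Instability of the classical problem at the homogeneous medium}\label{sec:local}

\subsection{Radial potentials with many vanishing multipoles}

Let $\nu:=\frac{n-2}2$, and let $B_r$ be the ball of radius $r$ centred at the origin.

\begin{prop}\label{prop:radial}
Let $m\geq1$ and let $r_1>0$ be sufficiently small. For every $N\geq1$ there is a radial potential $q\in C^m(\R^n)$, supported in $\overline{B_1}$, with the following properties.
\begin{itemize}
\item[(i)] $\|q\|_{C^m}\leq Cr_1$ and $\|q\|_{L^\infty}\geq cr_1N^{-m}$.
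\item[(ii)] For every harmonic polynomial $p$ of degree at most $N$ there is a solution $\tilde p$ of $(-\D+q)\tilde p=0$ in $\R^n$ with $\tilde p=p$ outside $B_1$.
\item[(iii)] The solution $w$ associated with $p=1$ satisfies $\|w-1\|_{C^{m+2}}\leq Cr_1$.
\end{itemize}
The constants $c,C$ only depend on $m$ and $n$.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to one dimension.} Let $X$ be the Banach space of all $Q\in C^m(\R)$ supported in $[0,1]$. For $Q\in X$ set $q(x):=|x|^{-2}Q(t)$ with $t=-\log|x|$. Let $p$ be a homogeneous harmonic polynomial of degree $\ell$, and put $\kappa:=\ell+\nu$. The function $y(t)p(x)$ solves $(-\D+q)u=0$ if
\[
y''-2\kappa y'=Qy .
\]
Let $y_\kappa$ be the solution with $y_\kappa=1$ for $t\geq1$. Multiplying the equation by $e^{-2\kappa t}$ and integrating gives
\[
-y_\kappa'(0)=b(\kappa):=\int_0^1Q(t)\,y_\kappa(t)\,e^{-2\kappa t}\,dt .
\]
If $b(\kappa)=0$, then $y_\kappa$ is constant for $t\leq0$. The constant is non-zero by uniqueness for the initial value problem, so we can take $\tilde p=y_\kappa p/y_\kappa(0)$. Hence (ii) holds if $b(\ell+\nu)=0$ for $0\leq\ell\leq N$. For small $Q$ we have $\|y_\nu-1\|_{C^{m+2}([-1,2])}\lesssim\|Q\|_X$. Thus (iii) holds as well, provided that $\|Q\|_X\lesssim r_1$.

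\emph{Step 2: The function $b$ is a Laplace transform.} For $\xi\geq-1$ and $z\in[0,1]$ consider the equation
\[
H(\xi,z)=\int_\xi^\infty Q(\xi')\,d\xi'+\int_0^z\!\!\int_\xi^\infty Q(\xi'-z')H(\xi',z')\,d\xi'\,dz' .
\]
We work in the space of continuous functions of $z$ with values in the $C^m$ functions of $\xi$ which vanish for $\xi\geq1$. There the integral operator has norm $\lesssim\|Q\|_X$. For small $Q$ the Neumann series therefore gives a solution $H$, which depends analytically on $Q$. It satisfies $\|H\|_{L^\infty}\lesssim\|Q\|_{L^\infty}$ and
\[
-\p_\xi H(\xi,0)=Q(\xi),\qquad-\p_\xi\p_zH=Q(\xi-z)H .
\]
An integration by parts in $z$ now shows that
\[
y_\kappa(t)=1+\int_0^1H(t+z,z)\,e^{-2\kappa z}\,dz\quad\text{for }t\geq0 .
\]
Consequently,
\[
b(\kappa)=\int_0^1\mathcal B(Q)(\xi)\,e^{-2\kappa\xi}\,d\xi,\qquad
\mathcal B(Q)(\xi):=Q(\xi)+\int_0^1Q(\xi-z)H(\xi,z)\,dz .
\]
The function $\mathcal B(Q)$ vanishes for $\xi\leq0$ and for $\xi\geq1$. So $\mathcal B$ is an analytic map from a neighbourhood of $0$ in $X$ to $X$, with $\mathcal B(0)=0$ and $\mathcal B'(0)=\Id$. By the inverse function theorem it is invertible near $0$. Moreover, $\|Q\|_X\leq2\|\mathcal B(Q)\|_X$ and $\|\mathcal B(Q)\|_{L^\infty}\leq2\|Q\|_{L^\infty}$ there.

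\emph{Step 3: Choice of $Q$.} Fix a non-zero $\phi\in C_c^\infty(0,1)$ and consider
\[
\beta(\xi)=\sum_{i=0}^{N+1}\beta_i\,\phi\big((N+2)\xi-i\big).
\]
The conditions $\int_0^1\beta\,e^{-2(\ell+\nu)\xi}\,d\xi=0$, $0\leq\ell\leq N$, are $N+1$ homogeneous linear equations in $N+2$ unknowns. We choose a solution with $\max_i|\beta_i|=r_1N^{-m}$. Then $\|\beta\|_X\lesssim r_1$ and $\|\beta\|_{L^\infty}\geq cr_1N^{-m}$. The function $Q:=\mathcal B^{-1}(\beta)$ has all the required properties.
\end{proof}

\subsection{Proof of the instability results}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(i) After a translation and a dilation we may assume that $\overline{B_2}\subset A$. Let $q$ and $w$ be as in Proposition \ref{prop:radial}, with $r_1$ small, and set $\gamma_N:=w^2$. Then $\gamma_N=1$ outside $B_1$ and $\|\gamma_N-1\|_{C^{m+2}}\leq r_0$. Since $q=\D w/w$, interpolation gives
\[
N^{-m}\lesssim\|\gamma_N-1\|_{C^2}\lesssim\|\gamma_N-1\|_{L^\infty}^{\frac m{m+2}},
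\]
which is the lower bound.

Let $f\in\widetilde H^{-1}(O)$ have norm one and let $u_0:=L_0^{-1}f$. This function is harmonic in $B_2$. Its Taylor polynomial $p$ of degree $N$ at the origin satisfies $\|u_0-p\|_{C^1(B_1)}\lesssim e^{-cN}$. We have $\nabla\cdot\gamma_N\nabla(\tilde p/w)=0$. Hence $\tilde u:=u_0-p+\tilde p/w\in H^1_0(\Omega)$ solves
\[
-\nabla\cdot\gamma_N\nabla\tilde u=f-\nabla\cdot\big((\gamma_N-1)\nabla(u_0-p)\big).
\]
By the energy estimate, $\tilde u$ differs from the solution with source $f$ by $O(e^{-cN})$ in $H^1(\Omega)$. Since $\tilde u=u_0$ in $O$, this proves (i).

(ii) Choose stereographic coordinates, rescaled so that $\overline{B_2}$ does not meet $\overline O$. In these coordinates $g=\theta^2\Id$ with a smooth function $\theta>0$. Set $V_2:=V_1+\theta^{-2}q$. For small $r_1$ this potential is bounded below by $V_1/2$ and has the claimed size. By the conformal covariance of $-\D_g+V_1$,
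\[
(-\D_g+V_2)(\theta^{-\nu}\phi)=\theta^{-\nu-2}(-\D+q)\phi ,
\]
and likewise for $V_1$ with $q=0$. Let $f\in\widetilde H^{-1}(O)$ have norm one and let $u_0:=(-\D_g+V_1)^{-1}f$. Then $\theta^\nu u_0$ is harmonic in $B_2$. Let $p$ be its Taylor polynomial of degree $N$. The function $\tilde u:=u_0+\theta^{-\nu}(\tilde p-p)$ equals $u_0$ in $O$ and solves
\[
(-\D_g+V_2)\tilde u=f+\theta^{-\nu-2}q\,(\theta^\nu u_0-p).
\]
The last term is $O(e^{-cN})$, and we conclude as in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
We may assume that $r_0$ is small, so that the conductivities $\gamma_N$ of Theorem \ref{thm:local} satisfy (A1) and (A2) uniformly in $N$. By Corollary \ref{cor:iso},
\[
\|L^{\gamma_N\Id,1}_{s,O}-L^0_{s,O}\|_{L^2(O)\to L^2(O)}\geq cN^{-(m+2)/\mu}.
\]
Hence $\omega(Ce^{-cN})\geq cN^{-(m+2)/\mu}$ for all $N$. The claim follows from the monotonicity of $\omega$.
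\end{proof}

\end{document}
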